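\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{assumption}{Assumption A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\dtv}{\mathrm{d}_{TV}}
\newcommand{\dbl}{\mathrm{d}_{BL}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Interacting diffusions on sparse graphs: hydrodynamics for measurable interactions under a sharp growth condition}
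\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study diffusions with bounded pairwise interactions on networks that converge in the local weak sense. Oliveira, Reis and Stolerman proved a hydrodynamic limit for Lipschitz interactions normalized by the degree, under assumptions on volume growth, edge weights and maximum degree. We show that all three assumptions can be dropped, that the interaction need only be measurable in the positions, and that deviations from the limit have exponentially small probability. We also remove the normalization. The hydrodynamic limit then holds if the total weight of the self-avoiding paths of length $k$ in the limiting network is at most $\rho_1\cdots\rho_k$, for a nondecreasing sequence with $\sum_k\rho_k^{-2}=\infty$. For every such sequence with a finite sum there is a counterexample. On configuration models the limit holds when the degree distribution has finite variance, and it can fail, for a smooth interaction, at every power-law exponent in $(2,3)$. The main tool is a locality estimate in total variation.
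\end{abstract}

\section{Introduction}

A concrete example shows what is at stake. Let $G_n$ be a graph on $[n]=\{1,\dots,n\}$ with degrees $d_i$, fix $\kappa\in[0,1]$, and consider the stochastic Kuramoto model
\begin{equation}\label{eq:kuramoto}
\dd\theta_i(t)=\frac{1}{d_i^{\kappa}}\sum_{j\sim i}\sin(\theta_j(t)-\theta_i(t))\,\dd t+\omega_i\,\dd t+\dd B_i(t),\qquad t\in[0,T].
\end{equation}
Its macroscopic state is the empirical measure of trajectories
\[L_n:=\frac1n\sum_{i\in[n]}\delta_{\theta_i(\cdot)}.\]
Suppose that the graphs, marked with the frequencies and initial conditions, have a local weak limit. For $\kappa=1$, Oliveira, Reis and Stolerman \cite{ORS} proved under some further assumptions that $L_n$ converges to the law of the root particle of a system on the limiting graph. Lacker, Ramanan and Wu \cite{LRW} independently obtained results of this kind.

Both proofs use Gronwall's inequality, and both need the drift of a particle to have a Lipschitz constant that does not grow with its degree. This excludes discontinuous interactions, such as threshold rules. It also excludes \eqref{eq:kuramoto} with $\kappa=0$ on graphs of unbounded degree, although $\kappa=0$ is the scaling used in the simulations of \cite{ORS}. In that case Gronwall's inequality loses a factor exponential in $d$ at each vertex of degree $d$, which is too much when the degrees have polynomial tails.

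\medskip
\noindent\textbf{Problem:} \emph{For which networks, and for which interactions, does the local weak limit determine the limit of $L_n$?}
\medskip

For $\kappa=1$ we prove that it does so for all networks and all bounded measurable interactions. For $\kappa=0$ we prove that this unconditional statement is false, and we find the exact rate of growth of the limiting network up to which it remains true.

Section \ref{sec:informal} describes these results informally. Section \ref{sec:comments} explains the method and its relation to earlier work.

\section{Informal definitions and main results}\label{sec:informal}

\subsection{Networks and interacting diffusions}

We use the setting of \cite{ORS}. A \emph{network} $N=(G,\boldsymbol\mu,\boldsymbol\omega,\boldsymbol\theta(0))$ is a countable, locally finite graph $G=(V,E)$ with edge weights $\mu_{uv}=\mu_{vu}>0$, media variables $\omega_v\in\R$ and initial conditions $\theta_v(0)\in\R$. Put $\mu_v=\sum_{u\sim v}\mu_{uv}$ and
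\[a_{vu}:=\mu_{uv}/\mu_v^{\kappa}\quad\text{if }u\sim v,\qquad a_{vu}:=0\quad\text{otherwise}.\]
Given a bounded interaction $\phi$ and a single-particle drift $\psi$, we study the system
\begin{equation}\label{eq:sde}
\begin{gathered}
\dd\theta_v(t)=b_v(\theta(t))\,\dd t+\dd B_v(t),\qquad v\in V,\ t\in[0,T],\\
b_v(x):=\sum_{u}a_{vu}\,\phi(x_u,x_v;\omega_v,\omega_u)+\psi(x_v;\omega_v).
\end{gathered}
\end{equation}
The model of \cite{ORS} is the case $\kappa=1$. We assume that $\phi$ and $\psi$ are continuous in the media variables, but only measurable in the positions.

The geometry of $N$ enters through the numbers
\[W_k(v):=\sum_{\gamma}a(\gamma),\qquad a(\gamma):=a_{v_0v_1}a_{v_1v_2}\cdots a_{v_{k-1}v_k},\]
where $\gamma=(v_0,\dots,v_k)$ runs over the self-avoiding paths with $v_0=v$. In particular $W_0(v)=1$.

\begin{definition}[Tame networks]\label{def:tame}
A network is \emph{tame} if for each vertex $v$ there are numbers $0<\rho_1\le\rho_2\le\cdots$, which may depend on $v$, such that
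\[W_k(v)\le\rho_1\rho_2\cdots\rho_k\quad\text{for all }k\ge1,\qquad\text{and}\qquad\sum_{k\ge1}\frac1{\rho_k^2}=\infty.\]
\end{definition}

For instance, $W_k(v)\le C^k\sqrt{k!}$ is enough. If $\kappa=1$, then $\sum_ua_{vu}\le1$, so $W_k(v)\le1$ and \emph{every} network is tame.

\subsection{Local weak limits and hydrodynamics}

\begin{theorem}[Loose statement of Theorems \ref{thm:infinite} and \ref{thm:hydro}]\label{thm:loose1}
On a tame network, \eqref{eq:sde} has a solution, and it is unique in law. If networks $N_n$ with $n$ vertices converge locally weakly to an almost surely tame network, then $L_n$ converges almost surely to the law of the root particle in the limit. Deviations of a fixed size have probability exponentially small in $n$. For $\kappa=1$, local weak convergence is the only hypothesis on the networks.
\end{theorem}

For $\kappa=0$ the theorem covers all limiting trees with bounded weights and at most exponential growth. It also covers Erd\H{o}s--R\'enyi graphs with constant mean degree, and configuration models whose limiting degree distribution has finite variance.

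\subsection{When the hydrodynamic limit fails}

\begin{theorem}[Loose statement of Theorems \ref{thm:sharp} and \ref{thm:power}]
Let $\kappa=0$. In each of the following cases there are an interaction and a locally weakly convergent sequence of networks for which $L_n$ does not converge.
\begin{enumerate}
\item The limit satisfies $W_k(v)\le C_v^k\rho_1\cdots\rho_k$, where $(\rho_k)$ is any prescribed nondecreasing sequence with $\sum_k\rho_k^{-2}<\infty$.
\item The limit is a unimodular Galton--Watson tree whose degrees follow a power law with any exponent $\tau\in(2,3)$. Here the interaction is smooth.
\end{enumerate}
\end{theorem}

Multiplying $(\rho_k)$ by a constant does not affect the convergence of $\sum\rho_k^{-2}$. So the growth bound $W_k(v)\le C_v^k\rho_1\cdots\rho_k$ guarantees the hydrodynamic limit for all our interactions \emph{if and only if} $\sum\rho_k^{-2}=\infty$.

\section{Comments, references and organization}\label{sec:comments}

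\subsection{Comment on proofs}

As in \cite{ORS}, the central step is a Locality Lemma, but ours compares laws instead of trajectories. Take two processes that solve \eqref{eq:sde} in a finite set and behave arbitrarily outside it. Select one of them with a fair coin, and measure the information about the coin carried by the trajectories in a set $A$. These quantities satisfy a system of differential inequalities indexed by $A$. We bound them by a supersolution built from self-avoiding paths. Degrees never appear in an exponent, and $\phi$ enters only through $\|\phi\|_\infty$.

Several ideas come from elsewhere. Hierarchies of entropy inequalities for diffusions are due to Lacker \cite{Lacker}. The version indexed by subsets is due to Lacker, Yeung and Zhou \cite{LYZ}, who assume bounded row sums and use first-passage percolation to compare the system with a product measure. Proposition \ref{prop:hierarchy} is a variant of their inequality. We use a bounded divergence and keep the inequality in nonlinear form, and this is what allows unbounded row sums. Following the information about one bit along the paths of a noisy network goes back to Evans and Schulman \cite{ES}; see also \cite{PW}. The condition $\sum\rho_k^{-2}=\infty$ is reached by adapting Bang's proof of the Denjoy--Carleman theorem \cite{Bang}. We obtain concentration by conditioning on the bad event, in the manner of Marton \cite{Marton}. The proof of pathwise uniqueness uses an estimate of Davie \cite{Davie} and an $L^2$ version of his dyadic argument.

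\subsection{Discussion}

The hydrodynamic limit of \cite{ORS} assumes $\kappa=1$, Lipschitz $\phi$ and $\psi$, maximum degree $n^{o(1)}$, and a limit with at most exponential growth and weights bounded away from $0$ and $\infty$. It is contained in Theorems \ref{thm:infinite} and \ref{thm:hydro}. Lacker, Ramanan and Wu \cite{LRW} prove convergence in probability for unweighted graphs without the growth and degree assumptions, under a Lipschitz condition normalized by the degree. They also allow drifts that are not pairwise, and interacting diffusion coefficients, which we do not treat. For irregular drifts, existence of infinite systems on $\mathbb Z^d$ is studied in \cite{DR}, while uniqueness in law is taken as a hypothesis in \cite{LRWmrf}.

For interactions that are not normalized, Baldasso, Oliveira, Pereira and Reis \cite{BOPR} prove a large deviation principle for gradient systems on Erd\H{o}s--R\'enyi graphs. Chargaziya and Daletskii \cite{CD} construct infinite systems with regular coefficients on certain geometric graphs of unbounded degree. The closest analogue of our result for $\kappa=0$ concerns jump processes. Ganguly and Ramanan \cite{GR} prove a hydrodynamic limit for a class of limits that includes Galton--Watson trees of finite mean, and they give an ill-posed example outside that class. Their percolation argument uses time intervals in which a particle does not jump, and it has no direct counterpart for diffusions.

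To our knowledge, the hydrodynamic limit for measurable interactions, its extension to unnormalized diffusions with heavy-tailed degrees, and the sharp growth condition are new. Our results have three limitations. The exponent $\tau=3$ is not decided. For $\kappa<1$ we prove uniqueness in law only. Finally, tameness is sharp as a growth condition for measurable interactions, but we do not claim that it is necessary for each individual network.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects notation and standard facts, and Section \ref{sec:results} gives the formal statements. The Locality Lemma is proved in Section \ref{sec:locality}. It is applied to infinite networks in Section \ref{sec:infinite} and to the hydrodynamic limit in Section \ref{sec:hydro}. Section \ref{sec:counter} contains the counterexamples. The appendices deal with continuity for finite systems and with pathwise uniqueness.

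\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and information}

We write $\sL(X)$ for the law of $X$, $\|X\|_2$ for its $L^2$ norm, and $X[t]$ for the restriction of a path to $[0,t]$. The bounded-Lipschitz metric is $\dbl$, and $\dtv(P,Q)=\sup_E|P(E)-Q(E)|$. Relative entropy is denoted by $H(P\,|\,Q)$ and mutual information by $I(\cdot\,;\cdot)$. We use Pinsker's inequality $2\,\dtv(P,Q)^2\le H(P\,|\,Q)$ and the chain rule $I(\sigma;X,Y)=I(\sigma;X)+I(\sigma;Y\,|\,X)$.

\subsection{Three facts about finite-dimensional diffusions}

\begin{enumerate}
\item[(F1)] If $b:\R^d\to\R^d$ is Borel with at most linear growth, then $\dd X=b(X)\dd t+\dd B$, $X(0)=x$, has a weak solution, unique in law. Its law is that of $x+B$ reweighted by the mean-one density $\exp(\int_0^Tb(x+B)\cdot\dd B-\frac12\int_0^T|b(x+B)|^2\dd t)$. See \cite[Corollary 3.5.16 and Section 5.3.B]{KS}.

\item[(F2)] Let $X(t)=x+\int_0^tg(s)\dd s+B(t)$, where $B$ is an $(\sF_t)$-Brownian motion in $\R^d$ and $g$ is progressive with $\E\int_0^T|g|^2\dd s<\infty$. Then
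\[H\big(\sL(X[t])\,\big|\,\sL((x+B)[t])\big)=\frac12\int_0^t\E\big|\E[g(s)\mid X[s]]\big|^2\dd s.\]
This follows from the innovation representation and the formula for the density of an It\^o process \cite[Chapter 7]{LS}.

\item[(F3)] Let $P$ be the law in (F1) and let $H(Q\,|\,P)<\infty$. Then under $Q$ the canonical process satisfies $\dd X=(b(X)+\beta)\dd t+\dd\widetilde B$, where $\widetilde B$ is a Brownian motion and $\beta$ is progressive with $\E_Q\int_0^T|\beta|^2\dd t\le2H(Q\,|\,P)$. See \cite{Leonard}.
\end{enumerate}

\subsection{Local weak convergence}

We follow \cite{AS,ORS}. Let $\sN^*$ be the space of connected rooted networks up to isomorphism. Let $\sC^*$ be the corresponding space in which each initial condition is replaced by a path in $C([0,T];\R)$. We write $D_r(o)$ for the set of vertices within distance $r$ of $o$, and $(N,o)_r$ for the rooted network that it induces. The distance between two rooted networks is the infimum of $\frac1{1+r}+\delta$ over the pairs $(r,\delta)$ for which some rooted isomorphism of their $r$-balls changes each mark by less than $\delta$. For a finite network $N$ with $|N|$ vertices, set
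\[U(N):=\frac1{|N|}\sum_{v\in N}\delta_{(N,v)},\]
where $(N,v)$ is the component of $v$, rooted at $v$. Finite networks $N_n$ \emph{converge locally weakly} to $\nu$ if $U(N_n)\to\nu$ weakly.

A \emph{local test function} of radius $s$ is a continuous $f:\sC^*\to[0,1]$ that depends only on the $s$-ball of the root. A network is within distance $\frac1{1+s}$ of its $s$-ball. Hence each $[0,1]$-valued Lipschitz function is a uniform limit of local test functions, and the latter generate the weak topology.

For a distribution $P$ on $\{0,1,2,\dots\}$ with finite positive mean, $UGW(P)$ is the Galton--Watson tree whose root has offspring law $P$ and whose other vertices have offspring law $\widehat P(k)=(k+1)P(k+1)/\sum_iiP(i)$. It is the local weak limit of the configuration model with degree distribution $P$. For Poisson $P$ it is also the limit of sparse Erd\H{o}s--R\'enyi graphs.

\section{Interacting diffusions on networks}\label{sec:results}

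Fix $T>0$ and $\kappa\in[0,1]$. The following is in force throughout.

\begin{assumption}
The functions $\phi:\R^4\to\R$ and $\psi:\R^2\to\R$ are Borel, and they are continuous in the media variables when the positions are fixed. The function $\phi$ is bounded, and $|\psi(x;\omega)|\le c(\omega)(1+|x|)$ for some locally bounded function $c$.
\end{assumption}

A \emph{solution} of \eqref{eq:sde} consists of a filtered probability space, independent $(\sF_t)$-Brownian motions $(B_v)_{v\in V}$, and continuous adapted processes $(\theta_v)_{v\in V}$ that satisfy the equations with the initial conditions of $N$. On a finite network a solution exists and is unique in law, by (F1). For a family of paths $X=(X_v)$, let $N^X$ be the network in which $\theta_v(0)$ is replaced by $X_v$.

\subsection{Main results}

\begin{theorem}[Infinite networks, proof in Section \ref{sec:infinite}]\label{thm:infinite}
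For each tame $(N,o)\in\sN^*$, the system \eqref{eq:sde} has a solution, and it is unique in law. The map $\Theta:(N,o)\mapsto\sL(N^\theta,o)$ is continuous on the set of tame rooted networks. If $\kappa=1$ and $\psi(\cdot\,;\omega)$ is Lipschitz uniformly in $\omega$, then the solution is strong and pathwise unique.
\end{theorem}

We call a probability measure $\nu$ on $\sN^*$ tame if it is carried by a Borel set of tame networks. We then define $\nu\Theta=\int\Theta(N,o)\,\dd\nu$.

\begin{theorem}[Hydrodynamic limit, proof in Section \ref{sec:hydro}]\label{thm:hydro}
Let $N_n$ be finite networks with $|N_n|\to\infty$ that converge locally weakly to $\nu$. Assume that $\nu$ is tame, which is automatic if $\kappa=1$. Then for each $\eps>0$ there is $c>0$ such that
\[\P\big(\dbl(U(N_n^\theta),\nu\Theta)\ge\eps\big)\le e^{-c|N_n|}\qquad\text{for all large }n.\]
In particular, if $|N_n|=n$, then under any coupling of the systems $U(N_n^\theta)\to\nu\Theta$ almost surely, and $L_n$ converges almost surely to the law of $\theta_o$ under $\nu\Theta$.
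\end{theorem}

Random networks that are independent of the noise and converge almost surely are covered by conditioning.

\begin{example}\label{ex:trees}
Let $\kappa=0$ and let $(N,o)$ be a tree. If $v$ is at distance $j$ from $o$, the paths from $v$ and from $o$ to a given vertex differ only in edges between $o$ and $v$. Hence $W_k(v)\le C_v\sum_{|l-k|\le j}W_l(o)$, and $N$ is tame as soon as $W_k(o)$ grows at most exponentially. This applies to trees with bounded weights and at most exponential growth.

It also applies almost surely to $UGW(P)$ with $\sum_kk^2P(k)<\infty$ and i.i.d.\ weights of finite mean. Indeed, $\widehat P$ then has finite mean, so $\E W_k(o)\le C^k$. By Markov's inequality and the Borel--Cantelli lemma, $W_k(o)\le(2C)^k$ for all large $k$.
\end{example}

In the last two theorems $\kappa=0$, all weights equal $1$, and $L_n=|N_n|^{-1}\sum_v\delta_{\theta_v}$.

\begin{theorem}[Sharpness, proof in Section \ref{sub:sharp}]\label{thm:sharp}
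There are $\phi,\psi$ satisfying Assumption A with the following property. For each sequence $0<\rho_1\le\rho_2\le\cdots$ with $\sum_k\rho_k^{-2}<\infty$, there are finite networks $N_n$, with $|N_n|\to\infty$, that converge locally weakly to a measure $\nu$ such that:
\begin{enumerate}
\item $\nu$-almost surely, for each vertex $v$ there is $C_v$ with $W_k(v)\le C_v^k\rho_1\cdots\rho_k$ for all $k$;
\item $L_n$ does not converge in distribution.
\end{enumerate}
\end{theorem}

\begin{theorem}[Power laws, proof in Section \ref{sub:power}]\label{thm:power}
Let $g$ be smooth, odd and nondecreasing, with $g=0$ on $[-1,1]$ and $g=1$ on $[2,\infty)$. Consider the system
\begin{equation}\label{eq:gsystem}
\dd\theta_v=\sum_{u\sim v}g(\theta_u)\,\dd t+\dd B_v.
\end{equation}
Let $P$ have finite mean and satisfy $P([x,\infty))\ge cx^{1-\tau}$ for $x\ge1$, where $c>0$ and $2<\tau<3$. Let $G_n$ be any finite graphs that converge locally weakly to $UGW(P)$. Then there are deterministic initial conditions such that the networks converge locally weakly to $UGW(P)$ with zero initial conditions, but $L_n$ does not converge in distribution.
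\end{theorem}

\section{The Locality Lemma}\label{sec:locality}

Fix a network $N$ and a finite set of vertices $D$. Let $\overline D$ consist of $D$ and its neighbors. Fix also a positive number $\lambda\ge2\|\phi\|_\infty^2$.

\begin{definition}
A \emph{local solution in $D$} is a continuous adapted process $X=(X_v)_{v\in\overline D}$, on some filtered probability space, such that
\[X_v(t)=\theta_v(0)+\int_0^t\big(b_v(X(s))+\beta_v(s)\big)\dd s+B_v(t)\qquad\text{for }v\in D.\]
Here the $B_v$ are independent $(\sF_t)$-Brownian motions and the $\beta_v$ are progressive, with finite \emph{energy} $\sE:=\sum_{v\in D}\E\int_0^T\beta_v^2\,\dd s$.
\end{definition}

No equation is imposed on $\overline D\setminus D$. The particles there may react in any way to the whole past of the system.

\begin{lemma}[Locality]\label{lem:locality}
There are numbers $h_v^D\in[0,1]$, $v\in D$, with the following properties. They depend only on $\lambda$, $T$ and the coefficients $(a_{wu})_{w\in D,\,u\in\overline D}$, and they are continuous in these coefficients.
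\begin{enumerate}
\item[(a)] If $X^0,X^1$ are local solutions in $D$ with energies $\sE^0,\sE^1$, then for each $A\subset D$,
\[\dtv\big(\sL(X^0_A),\sL(X^1_A)\big)^2\le2\sum_{v\in A}(h^D_v)^2+\sE^0+\sE^1.\]
\item[(b)] If $D_{r-1}(v)\subset D$, then $h_v^D\le W_r(v)\sqrt{(\lambda T)^r/r!}$.
\item[(c)] Suppose that $D_{r-1}(v)\subset D$ and $W_k(v)\le\rho_1\cdots\rho_k$ for $1\le k\le r$, where $0<\rho_1\le\dots\le\rho_r$. If $0\le m<r$ and $\sum_{j=m+1}^r\rho_j^{-2}\ge16\lambda T$, then $h_v^D\le2^{-m}$.
\end{enumerate}
\end{lemma}

For $\kappa=1$, part (b) gives $h_v^D\le\sqrt{(\lambda T)^r/r!}$ on every network, whatever the size of the boundary of $D$.

\subsection{Preliminaries}

Realize $X^0$ and $X^1$ independently on a product space. Let $\sigma$ be an independent uniform element of $\{0,1\}$, and include it in $\sF_0$. Then $X:=X^\sigma$ is a local solution, with $B=B^\sigma$ and $\beta=\beta^\sigma$. For $A\subset\overline D$ set
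\[I_A(t):=I(\sigma;X_A[t]),\qquad e(t):=\sum_{v\in D}\int_0^t\E\beta_v(s)^2\,\dd s.\]
We have $I_A\le\log2<1$ and $2e(T)=\sE^0+\sE^1$. We abbreviate $A\cup\{u\}$ to $A+u$.

Let $P^i=\sL(X^i_A)$ and $\overline P=(P^0+P^1)/2$. Then $I_A(T)=\frac12\sum_iH(P^i\,|\,\overline P)$ and $\dtv(P^i,\overline P)=\frac12\dtv(P^0,P^1)$. Pinsker's inequality gives
\begin{equation}\label{eq:tv}
\dtv(P^0,P^1)^2\le2I_A(T).
\end{equation}

\subsection{An information bound}

\begin{proposition}\label{prop:hierarchy}
For $A\subset D$, the function $I_A$ is absolutely continuous, $I_A(0)=0$, and almost everywhere
\[I_A'\le\lambda\sum_{v\in A}\Big(\sum_{u\in\overline D\setminus A}a_{vu}\sqrt{I_{A+u}-I_A}\Big)^2+e'.\]
\end{proposition}

\begin{proof}
Let $g_v=b_v(X)+\beta_v$. The interaction term of $b_v$ is bounded and $\psi$ has linear growth, so Gronwall's inequality gives $\E\int_0^Tg_v^2\,\dd s<\infty$. For square-integrable $Y$ put
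\[\Pi_sY:=\E[Y\mid X_A[s],\sigma]-\E[Y\mid X_A[s]].\]
This is an orthogonal projection that annihilates functions of $X_A[s]$. Let $\mathsf W$ be the law of a Brownian motion on $[0,t]$ started at $\theta_A(0)$. Applying (F2) to $X_A^0$, $X_A^1$ and $X_A$, and then Pythagoras' theorem, we get
\begin{equation}\label{eq:duncan}
I_A(t)=\frac12\sum_{i=0,1}H(\sL(X^i_A[t])\,|\,\mathsf W)-H(\sL(X_A[t])\,|\,\mathsf W)=\frac12\sum_{v\in A}\int_0^t\|\Pi_sg_v(s)\|_2^2\,\dd s.
\end{equation}

Fix $s$ and $v\in A$, and write $\phi_{vu}=\phi(X_u(s),X_v(s);\omega_v,\omega_u)$. The term $\psi(X_v(s);\omega_v)$ and the terms $\phi_{vu}$ with $u\in A$ are functions of $X_A[s]$. Therefore
\begin{equation}\label{eq:split}
\|\Pi_sg_v(s)\|_2\le\sum_{u\in\overline D\setminus A}a_{vu}\|\Pi_s\phi_{vu}\|_2+\|\beta_v(s)\|_2.
\end{equation}
For $u\notin A$, let $\pi_\sigma$ be the conditional law of $X_u[s]$ given $(X_A[s],\sigma)$, and let $\pi$ be its conditional law given $X_A[s]$. Both conditionings fix $X_v(s)$, so
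\[(\Pi_s\phi_{vu})^2\le4\|\phi\|_\infty^2\,\dtv(\pi_\sigma,\pi)^2\le\lambda H(\pi_\sigma\,|\,\pi).\]
By the chain rule, $\E H(\pi_\sigma\,|\,\pi)=I(\sigma;X_u[s]\mid X_A[s])=I_{A+u}(s)-I_A(s)$. Insert this into \eqref{eq:split}, and use $\frac12(x+y)^2\le x^2+y^2$ in \eqref{eq:duncan}.
\end{proof}

\subsection{A supersolution}

For $v\in A\subset\overline D$ we define $h_{v,A}:[0,\infty)\to[0,1]$ by downward induction on $|A|$. If $v\notin D$, let $h_{v,A}\equiv1$. If $v\in D$, let
\begin{equation}\label{eq:h}
h_{v,A}(t)^2:=\min\Big\{1,\ \lambda\int_0^t\Big(\sum_{u\in\overline D\setminus A}a_{vu}\,h_{u,A+u}(s)\Big)^2\dd s\Big\}.
\end{equation}
These functions are nondecreasing in $t$, and jointly continuous in $t$ and the coefficients. We set $h_v^D:=h_{v,\{v\}}(T)$. Downward induction on $|A|$ shows that
\begin{equation}\label{eq:monotone}
h_{v,A'}\le h_{v,A}\qquad\text{whenever }v\in A\subset A',
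\end{equation}
since enlarging $A$ removes some terms from the sum in \eqref{eq:h} and decreases the others.

\begin{proposition}\label{prop:super}
For each $A\subset\overline D$ we have $I_A\le S_A:=\sum_{v\in A}h_{v,A}^2+e$ on $[0,T]$.
\end{proposition}

\begin{proof}
We use downward induction on $|A|$. If $A\not\subset D$, then $S_A\ge1>I_A$. Let $A\subset D$, and suppose that $I_A(t_1)>S_A(t_1)$ for some $t_1$. Then $h_{v,A}(t_1)<1$ for every $v\in A$, so the truncation in \eqref{eq:h} is inactive on $[0,t_1]$ for these functions.

Let $t_0$ be the last time before $t_1$ at which $I_A\le S_A$. On $(t_0,t_1]$, for each $u\in\overline D\setminus A$, the induction hypothesis and \eqref{eq:monotone} give
\[I_{A+u}-I_A\le S_{A+u}-S_A\le h_{u,A+u}^2.\]
By Proposition \ref{prop:hierarchy} and \eqref{eq:h}, $I_A'\le S_A'$ almost everywhere on this interval. Hence $I_A(t_1)\le S_A(t_1)$, a contradiction.
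\end{proof}

Part (a) of Lemma \ref{lem:locality} follows from \eqref{eq:tv}, Proposition \ref{prop:super} and \eqref{eq:monotone}.

\subsection{End of proof}

Assume that $D_{r-1}(v)\subset D$. For a self-avoiding path $\gamma=(v_0,\dots,v_k)$ with $v_0=v$ and $k\le r$, write $h_\gamma=h_{v_k,\{v_0,\dots,v_k\}}$. If $k<r$, then $v_k\in D$, and \eqref{eq:h} reads
\begin{equation}\label{eq:hgamma}
h_\gamma(t)^2=\min\Big\{1,\ \lambda\int_0^t\Big(\sum_ua_{v_ku}\,h_{\gamma u}(s)\Big)^2\dd s\Big\},
\end{equation}
where $\gamma u$ runs over the self-avoiding extensions of $\gamma$ by one step.

\begin{proof}[Proof of (b)]
For $\gamma$ of length $r-j$, let $W(\gamma)$ be the sum of $a(\gamma')/a(\gamma)$ over the self-avoiding extensions $\gamma'$ of length $r$. We claim that $h_\gamma(t)\le W(\gamma)\sqrt{(\lambda t)^j/j!}$. For $j=0$ this says $h_\gamma\le1$. The induction step follows from \eqref{eq:hgamma} and $W(\gamma)=\sum_ua_{v_ku}W(\gamma u)$. The case $j=r$ is (b).
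\end{proof}

\begin{proof}[Proof of (c)]
For $0\le k\le r$ let $y_k(t)=\sum_\gamma a(\gamma)h_\gamma(t)$, where the sum is over the self-avoiding paths of length $k$ from $v$. Put $M_k=\rho_1\cdots\rho_k$ and $M_0=1$. Then $y_k\le M_k$. For $k<r$ and $s\le t$, equation \eqref{eq:hgamma} and monotonicity in time give
\begin{equation}\label{eq:increment}
y_k(0)=0,\qquad y_k(t)\le y_k(s)+\sqrt{\lambda(t-s)}\;y_{k+1}(t).
\end{equation}
Consider the nondecreasing function
\[\Gamma(t):=\max_{0\le k\le r}\frac{y_k(t)}{2^kM_k},\qquad\text{for which}\qquad\Gamma(0)\le2^{-r}.\]
We claim that, for $1\le j\le r$,
\begin{equation}\label{eq:doubling}
\Gamma(s)\le2^{-j}\ \text{ and }\ t=s+\frac1{16\lambda\rho_j^2}\quad\Longrightarrow\quad\Gamma(t)\le2^{-j+1}.
\end{equation}
Let $k$ attain the maximum at time $t$. If $k\ge j$, then $\Gamma(t)\le2^{-k}\le2^{-j}$. If $k<j$, then $\rho_{k+1}\le\rho_j$, and \eqref{eq:increment} gives
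\[\Gamma(t)\le\Gamma(s)+2\rho_{k+1}\sqrt{\lambda(t-s)}\;\Gamma(t)\le2^{-j}+\tfrac12\Gamma(t).\]
This proves \eqref{eq:doubling}. Apply it for $j=r,r-1,\dots,m+1$, starting at time $0$. The elapsed time is at least $T$, so $h_v^D=y_0(T)\le\Gamma(T)\le2^{-m}$.
\end{proof}

\section{Interacting diffusions over infinite graphs}\label{sec:infinite}

We now prove Theorem \ref{thm:infinite}. Given $(N,o)\in\sN^*$, write $D_r=D_r(o)$. Let $X^{(r)}$ be the finite system on $D_{r+1}$, with the initial conditions of $N$, in which the vertices of $D_r$ have drift $b_v$ and the others have drift zero. It is well defined by (F1), and it is a local solution in $D_r$ with zero energy. For $s\le r$ put
\[\eta_{s,r}(N,o):=\min\Big\{1,\ \Big(2\sum_{v\in D_s}(h_v^{D_r})^2\Big)^{1/2}\Big\}.\]
This is a continuous function on $\sN^*$. Since $D_s$ is finite, Lemma \ref{lem:locality}(c) shows that
\begin{equation}\label{eq:etazero}
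\lim_{r\to\infty}\eta_{s,r}(N,o)=0\qquad\text{for every $s$, if $N$ is tame.}
\end{equation}

\subsection{Proof of existence}

Let $N$ be tame. For $s\le r\le r'$, both $X^{(r)}$ and $X^{(r')}$ are local solutions in $D_r$ with zero energy. By Lemma \ref{lem:locality}(a) and \eqref{eq:etazero}, the laws of $X^{(r)}_{D_s}$ form a Cauchy sequence in total variation. Their limits are consistent in $s$, so they define a probability measure on $C([0,T];\R)^V$.

Let $\theta$ be the canonical process, and set $B_v(t)=\theta_v(t)-\theta_v(0)-\int_0^tb_v(\theta(t'))\dd t'$. Then $B_{D_s}$ is a Borel function of $\theta_{D_{s+1}}$. Under the law of $X^{(r)}$ with $r>s$, each increment $B_{D_s}(t_2)-B_{D_s}(t_1)$ is centered Gaussian with covariance $(t_2-t_1)\mathrm{Id}$ and is independent of $\theta_{D_s}[t_1]$. This property passes to limits in total variation. As $s$ is arbitrary, the $B_v$ are independent Brownian motions in the canonical filtration, and $\theta$ is a solution.

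\subsection{Proof of uniqueness}

Any solution $\theta$ is a local solution with zero energy in every $D_r$. So $\sL(\theta_{D_s})$ is within $\eta_{s,r}(N,o)$ of $\sL(X^{(r)}_{D_s})$ in total variation, and \eqref{eq:etazero} gives uniqueness in law.

For $\kappa=1$ and Lipschitz $\psi$, pathwise uniqueness is proved in Appendix \ref{app:pathwise}. Weak existence and pathwise uniqueness imply strong existence by the Yamada--Watanabe theorem, in the general form of \cite{Kurtz}.

\subsection{Proof of continuity}

Let $f$ be a local test function of radius $s$. For $r\ge s$ define
\[F_r(N,o):=\E f\big((N^{X^{(r)}},o)_s\big).\]

\begin{lemma}[Proof in Appendix \ref{app:finite}]\label{lem:finite}
The function $F_r$ is continuous on $\sN^*$.
\end{lemma}

By Lemma \ref{lem:locality}(a), every local solution $X$ in $D_r$ with energy $\sE$ satisfies
\begin{equation}\label{eq:approx}
\big|\E f\big((N^X,o)_s\big)-F_r(N,o)\big|\le\eta_{s,r}(N,o)+\min\{1,\sqrt{\sE}\}.
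\end{equation}
In particular, $|\Theta(\cdot)(f)-F_r|\le\eta_{s,r}$ on tame networks. Let $(N_j,o_j)\to(N,o)$, with all these networks tame. Since $F_r$ and $\eta_{s,r}$ are continuous,
\[\limsup_{j\to\infty}|\Theta(N_j,o_j)(f)-\Theta(N,o)(f)|\le2\eta_{s,r}(N,o).\]
Letting $r\to\infty$ finishes the proof of Theorem \ref{thm:infinite}.

\section{Hydrodynamic limit}\label{sec:hydro}

We prove Theorem \ref{thm:hydro}. Let $P_n$ be the law of the solution on $N_n$. The main step shows that a change of measure with sublinear entropy cannot move the mean of the empirical measure.

\begin{lemma}\label{lem:stable}
If $H(Q_n\,|\,P_n)=o(|N_n|)$, then $\E_{Q_n}U(N_n^\theta)(f)\to\nu\Theta(f)$ for every local test function $f$.
\end{lemma}

\begin{proof}
By (F3), under $Q_n$ the canonical process solves \eqref{eq:sde} with additional drifts $\beta_w$. Their energies $e_w=\E_{Q_n}\int_0^T\beta_w^2\,\dd t$ satisfy $\sum_we_w=o(|N_n|)$. Let $s$ be the radius of $f$, and let $r\ge s$. For each vertex $v$ the process is a local solution in $D_r(v)$ with energy $\sE_v=\sum_{w\in D_r(v)}e_w$. Averaging \eqref{eq:approx} over the root gives
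\begin{equation}\label{eq:averaged}
\big|\E_{Q_n}U(N_n^\theta)(f)-U(N_n)(F_r)\big|\le U(N_n)(\eta_{s,r})+\frac1{|N_n|}\sum_v\min\{1,\sqrt{\sE_v}\}.
\end{equation}

We claim that the last term tends to zero. Fix $M$ and let $V_n^M=\{v:|D_{2r}(v)|\le M\}$. If $w\in D_r(v)$ for some $v\in V_n^M$, then $D_r(w)\subset D_{2r}(v)$ has at most $M$ elements. So each $w$ lies in at most $M$ of the sets $D_r(v)$ with $v\in V_n^M$. By Cauchy--Schwarz, the last term of \eqref{eq:averaged} is at most
\[1-\frac{|V_n^M|}{|N_n|}+\Big(\frac M{|N_n|}\sum_we_w\Big)^{1/2}.\]
As $n\to\infty$ this tends to $\nu(|D_{2r}(o)|>M)$, which is arbitrarily small for large $M$. The claim follows.

The functions $F_r$ and $\eta_{s,r}$ are bounded and continuous, and $|\nu(F_r)-\nu\Theta(f)|\le\nu(\eta_{s,r})$. Hence
\[\limsup_{n\to\infty}\big|\E_{Q_n}U(N_n^\theta)(f)-\nu\Theta(f)\big|\le2\nu(\eta_{s,r}).\]
The right side tends to zero as $r\to\infty$, by \eqref{eq:etazero} and dominated convergence.
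\end{proof}

Fix a local test function $f$ and $\delta>0$, and let $E_n=\{U(N_n^\theta)(f)\ge\nu\Theta(f)+\delta\}$. Suppose that $\log P_n(E_n)=o(|N_n|)$ along a subsequence. The measures $Q_n=P_n(\cdot\mid E_n)$ satisfy $H(Q_n\,|\,P_n)=-\log P_n(E_n)$ and $\E_{Q_n}U(N_n^\theta)(f)\ge\nu\Theta(f)+\delta$. This contradicts Lemma \ref{lem:stable} along that subsequence. Thus $P_n(E_n)\le e^{-c|N_n|}$ for some $c>0$ and all large $n$. The same holds with $1-f$ in place of $f$.

Since local test functions generate the weak topology, the open $\dbl$-ball of radius $\eps$ about $\nu\Theta$ contains a finite intersection of sets $\{m:|m(f_i)-\nu\Theta(f_i)|<\delta\}$. A union bound gives the estimate in Theorem \ref{thm:hydro}. Almost sure convergence follows from the Borel--Cantelli lemma. The statement about $L_n$ follows because the path of the root is a continuous function on $\sC^*$.

\section{Counterexamples}\label{sec:counter}

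In both constructions we give a large initial condition to a vanishing fraction of the vertices. This does not affect the local weak limit. We show that the sign of that initial condition still reaches a typical vertex by time $T$.

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sub:sharp}

Let $\chi(z)=\min\{1,\max\{0,z\}\}$, and take
\[\phi(x,y;\omega,\omega')=\sgn(x)\,\chi(\omega'-\omega),\qquad\psi(x;\omega)=-\omega x,\]
with $\sgn(0)=0$. These satisfy Assumption A. Given $(\rho_k)$, define for $k\ge0$
\[w_k=L\big(\rho^2_{\lceil(k+1)/2\rceil}+k+1\big),\qquad m_{k+1}=\big\lceil256\sqrt{w_k}\,\big\rceil,\]
where $L\ge1$ is so large that $\sum_k2/w_k\le T$. Then $w_0\ge1$ and $w_{k+1}\ge w_k+1$. Since $k\rho_k^{-2}\le\sum_j\rho_j^{-2}$, we also have $m_k\le C\rho_{\lceil k/2\rceil}$ for a constant $C$.

\medskip\noindent\emph{The networks.}
We use a layered graph in the spirit of Diestel and Leader \cite{DL}. It has disjoint levels $0,\dots,n$. Level $k$ consists of the words $(z_1,\dots,z_n)$ with $z_i\in[m_i]$ for $i\le k$ and $z_i\in[2m_i]$ for $i>k$. A word in level $k-1$ is joined to the $m_k$ words in level $k$ that agree with it outside coordinate $k$. We call these its parents. Distinct parents differ in coordinate $k$, which does not change at higher levels, so they have disjoint sets of ancestors.

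Give media variable $w_k$ to level $k$. In the network $N_n^\pm$ the initial condition is $\pm x_n$ on level $n$ and $0$ elsewhere. The number $x_n$ is chosen below.

Level $k$ contains a fraction $2^{n-k}/(2^{n+1}-1)\to2^{-k-1}$ of the vertices. If $n>k+r$, the law of the marked $r$-ball about a uniform vertex of level $k$ depends neither on $n$ nor on the sign. Hence $N_n^+$ and $N_n^-$ converge locally weakly to the same measure $\nu$.

A vertex in level $k$ has degree at most $3m_{k+1}$, and each step changes the level by one. So a vertex $v$ in level $j$ of the limit satisfies $W_k(v)\le\prod_{i=1}^k3m_{j+i}$. Since $m_{j+i}\le C\rho_i$ for $i\ge j$, this proves the first assertion.

\medskip\noindent\emph{The dynamics.}
For $v$ in level $k$, the equation is
\[\dd\theta_v=\Big(\sum_{u\text{ parent of }v}\sgn(\theta_u)-w_k\theta_v\Big)\dd t+\dd B_v.\]
It is solved explicitly from the top level down. Thus $\theta_v$ is a function of the Brownian motions of $v$ and its ancestors, and the parents of a vertex have independent trajectories.

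Put $t_k=\sum_{l=k}^{n-1}2/w_l\le T$ and $c_k=m_{k+1}/(4w_k)$. We claim that in $N_n^+$, for $v$ in level $k$,
\begin{equation}\label{eq:cascade}
\P(\theta_v(t)\le c_k)\le\tfrac18\qquad\text{for }t\in[t_k,T].
\end{equation}
For $k=n$, the variable $\theta_v(t)$ is Gaussian with mean $x_ne^{-w_nt}$ and variance at most $\frac12$. We choose $x_n$ so large that \eqref{eq:cascade} holds.

Let $k<n$ and assume the claim for level $k+1$. Write $w=w_k$ and $m=m_{k+1}$. Then
\[\theta_v(t)=\sum_{u\text{ parent of }v}Y_u+\xi,\qquad Y_u=\int_0^te^{-w(t-s)}\sgn(\theta_u(s))\,\dd s.\]
The $m+1$ terms are independent, $|Y_u|\le1/w$, and $\xi$ is centered with variance at most $1/(2w)$. If $t\ge t_k$, then $\E\sgn(\theta_u(s))\ge\frac34$ for $s\in[t-2/w,t]$. Therefore
\[w\,\E Y_u\ge\tfrac34(1-e^{-2})-e^{-2}>\tfrac12,\]
and $\E\theta_v(t)\ge2c_k$. Chebyshev's inequality gives
\[\P(\theta_v(t)\le c_k)\le\frac{m/w^2+1/(2w)}{c_k^2}=\frac{16}m+\frac{8w}{m^2}<\frac18.\]
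This proves \eqref{eq:cascade}.

Let $f$ be odd, continuous and nondecreasing, with $f=1$ on $[c_0,\infty)$. By \eqref{eq:cascade}, $\E f(\theta_v(T))$ is at least $\frac34$ on level $0$ and at least $-\frac18$ on the other levels. Level $0$ contains more than half of the vertices. So the average of $\E f(\theta_v(T))$ over $N_n^+$ is at least $\frac14$. By symmetry, the average over $N_n^-$ is at most $-\frac14$.

Take $N_n=N_n^+$ for even $n$ and $N_n=N_n^-$ for odd $n$. Then $\E\int f(x(T))\,L_n(\dd x)$ does not converge, so $L_n$ does not converge in distribution.

\subsection{Proof of Theorem \ref{thm:power}}\label{sub:power}

Put $\alpha=\tau-2\in(0,1)$. The hypothesis on $P$ implies that $\widehat P([x,\infty))\ge c'x^{-\alpha}$ for $x\ge1$. Fix an integer $K\ge1$ and call $v$ a \emph{hub} if $d_v>K$. Give each hub the initial condition $d_vT+3$, and give all other vertices the initial condition $0$. The positive constants $c_1,c_2,c_3,t_*,t_0,\eps_0$ below do not depend on $K$.

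\medskip\noindent\emph{A lower bound without feedback.}
On a rooted tree with Brownian motions at its vertices, consider the recursion
\begin{equation}\label{eq:Y}
Y_v(t)=\begin{cases}3+B_v(t)&\text{if $v$ is a hub},\\[2pt]
\displaystyle\sum_{u\text{ child of }v}\int_0^tg(Y_u(s))\,\dd s-t+B_v(t)&\text{otherwise}.\end{cases}
\end{equation}
Let $Y^R$ be its solution at depths less than $R$, with $g(Y_u)$ replaced by $-1$ at depth $R$. Since $g\ge-1$ is nondecreasing, $Y_v^R$ increases with $R$. By bounded convergence, the limit $Y$ is continuous and satisfies \eqref{eq:Y}. On $UGW(P)$, the processes $Y_u$ at the children of a vertex $v$ are i.i.d.\ copies of one process $\widehat Y$. They are independent of $B_v$ and of the number of children.

Suppose that the $R$-ball about a vertex $o$ of $G_n$ is a tree. The parent of a vertex contributes at least $-1$ to its drift in \eqref{eq:gsystem}, and the drift of a hub $v$ is at least $-d_v$. Induction from depth $R-1$ to the root therefore gives $\theta_o\ge Y^R_o$ on $[0,T]$. Using local weak convergence and then letting $R\to\infty$, we obtain
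\begin{equation}\label{eq:compare}
\liminf_{n\to\infty}\frac1{|G_n|}\sum_v\E g(\theta_v(t))\ge\E g(Y_o(t)),
\end{equation}
where the right side refers to the root of $UGW(P)$.

\medskip\noindent\emph{A tail bound.}
Define the $C^1$ functions $M_\pm(t)=\int_0^t\E g^\pm(\widehat Y(s))\,\dd s$, where $g^\pm$ are the positive and negative parts of $g$. Call $t$ \emph{good} if $M_-(t)\le M_+(t)/8$. We have $M_+'(0)=\widehat P([K,\infty))>0$ and $M_-'(0)=0$. So $0<M_+(t)\le t$ for $t>0$, and all sufficiently small $t$ are good.

Let $t\in(0,\frac12]$ be good, and put $Z=t^{-1}\int_0^tg(\widehat Y(s))\,\dd s\in[-1,1]$. On $[-1,1]$ we have $e^{-z}\le1-\frac12z+\frac32z^-$, where $z^-=\max\{-z,0\}$. Hence
\[\E e^{-Z}\le1-\frac{M_+(t)-4M_-(t)}{2t}\le e^{-M_+(t)/(4t)}.\]
If $v$ has $\ell$ children and is not a hub, Markov's inequality for $e^{-Y_v(t)/t}$ now gives
\[\P(Y_v(t)<y\mid\ell)\le\exp\Big(1+\frac{y+\frac12-\frac14\ell M_+(t)}t\Big).\]
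Taking $y=-1$ and $y=2$, we find
\begin{equation}\label{eq:tails}
\P(Y_v(t)<-1\mid\ell)\le e^{1-1/(2t)},\qquad\P(Y_v(t)\ge2\mid\ell)\ge\tfrac12\ \text{ if }\ \ell\ge\frac{14}{M_+(t)}.
\end{equation}
Both inequalities also hold for hubs, where $Y_v=3+B_v$.

\medskip\noindent\emph{Uniformity in $K$.}
Suppose that all times in $(0,t]$ are good, where $t\le\frac12$. By \eqref{eq:tails}, on this interval $M_+'\ge\frac12\widehat P([14/M_+,\infty))\ge c_1M_+^\alpha$ and $M_-'(s)\le e^{1-1/(2s)}$. Integrating,
\begin{equation}\label{eq:Mbounds}
M_+(t)\ge c_2t^{1/(1-\alpha)},\qquad M_-(t)\le te^{1-1/(2t)}.
\end{equation}
Choose $t_*\le\min\{T,\frac12\}$ such that $te^{1-1/(2t)}\le\frac1{16}c_2t^{1/(1-\alpha)}$ on $(0,t_*]$. If all times in $(0,t]$ are good and $t<t_*$, then \eqref{eq:Mbounds} gives $M_-(t)\le M_+(t)/16$, so slightly larger times are good too. Goodness is a closed condition. Hence every $t\le t_*$ is good, and \eqref{eq:Mbounds} holds up to $t_*$.

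Now apply \eqref{eq:tails} at the root, whose number of children has law $P$. For $t\le t_*$,
\[\E g(Y_o(t))\ge\tfrac12P\big([14/M_+(t),\infty)\big)-e^{1-1/(2t)}\ge c_3t^{(1+\alpha)/(1-\alpha)}-e^{1-1/(2t)}.\]
Fix $t_0\le t_*$ at which the right side is positive, and call its value $2\eps_0$.

\medskip\noindent\emph{Conclusion.}
By \eqref{eq:compare} and a diagonal argument, we can let $K=K_n\to\infty$ so slowly that the average of $\E g(\theta_v(t_0))$ over $G_n$ is at least $\eps_0$ for all large $n$. For each $r$, the fraction of $r$-balls that contain a vertex of degree above $K_n$ tends to zero, by local weak convergence of $G_n$. So the networks converge to $UGW(P)$ with zero initial conditions.

Reverse the signs of the initial conditions for odd $n$. This does not change the limit. Since $g$ is odd, the average is then at most $-\eps_0$ for large odd $n$. Thus $L_n$ does not converge in distribution.

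\appendix

\section{Continuity for finite systems}\label{app:finite}

We prove Lemma \ref{lem:finite}. Let $(N_j,o_j)\to(N,o)$. For large $j$ we can identify the $(r+1)$-balls so that all marks converge. Let $x^j\to x$ be the initial conditions in $\R^{D_{r+1}}$, and let $b^j,b$ be the drift fields of the systems $X^{(r)}$. By Assumption A, $b^j\to b$ pointwise, with a common linear growth bound.

Fix $t>0$. The densities of $x+B(t)$ and of all the $x^j+B(t)$ are bounded by a constant multiple of a single Gaussian density $p$. By dominated convergence, $b^j\to b$ in $L^2(p)$. For any bounded continuous field $\tilde b$, the triangle inequality gives
\begin{multline*}
\|b^j(x^j+B(t))-b(x+B(t))\|_2\le C\|b^j-\tilde b\|_{L^2(p)}+C\|b-\tilde b\|_{L^2(p)}\\
+\|\tilde b(x^j+B(t))-\tilde b(x+B(t))\|_2.
\end{multline*}
The right side tends to $2C\|b-\tilde b\|_{L^2(p)}$, which can be made arbitrarily small. By dominated convergence in $t$,
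\[\E\int_0^T|b^j(x^j+B(t))-b(x+B(t))|^2\,\dd t\to0.\]
So the densities in (F1) converge in probability. They and their limit have mean one, so they converge in $L^1$. Finally, $f((N_j^{x^j+B},o_j)_s)\to f((N^{x+B},o)_s)$ boundedly, because $f$ is continuous. Hence $F_r(N_j,o_j)\to F_r(N,o)$.

\section{Pathwise uniqueness}\label{app:pathwise}

Let $\kappa=1$ and let $\psi(\cdot\,;\omega)$ be $L$-Lipschitz for all $\omega$. The constants $C,c,\ell_0$ below depend only on $T$, $L$ and $\|\phi\|_\infty$. We use Davie's estimate \cite[Proposition 2.1]{Davie} with $p=4$, after Brownian scaling: if $q:[0,\ell]\times\R^d\to[-1,1]$ is Borel and $B$ is a Brownian motion, then for all $x\in\R^d$
\begin{equation}\label{eq:davie}
\E\Big(\int_0^\ell\big[q(t,B(t)+x)-q(t,B(t))\big]\dd t\Big)^4\le C\ell^2|x|^4.
\end{equation}

Let $\theta,\theta'$ be solutions with the same filtration and the same Brownian motions, and put $\Delta_v=\theta'_v-\theta_v$. Since $|\dot\Delta_v|\le2\|\phi\|_\infty+L|\Delta_v|$ and $\Delta_v(0)=0$, every $\Delta_v$ is $C$-Lipschitz in time. Fix $u\sim v$ and write
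\[Z=(\theta_u,\theta_v),\qquad\Delta=(\Delta_u,\Delta_v),\qquad\varphi=\phi(\cdot,\cdot\,;\omega_v,\omega_u).\]
For a loop $u=v$, keep a single coordinate and restrict $\varphi$ to the diagonal.

\medskip\noindent\emph{Step 1: constant shifts.}
We claim that for $t-s\le\ell_0$ and bounded $\sF_s$-measurable $x,x'$,
\begin{equation}\label{eq:shift}
\Big\|\int_s^t\big[\varphi(Z(r)+x)-\varphi(Z(r)+x')\big]\dd r\Big\|_2\le C\sqrt{t-s}\;\|x-x'\|_2.
\end{equation}
Let $y=(y_u,y_v)$ solve $\dot y_w=\psi(y_w;\omega_w)$ on $[s,t]$ with $y(s)=Z(s)$. This path is $\sF_s$-measurable. Write $B=(B_u,B_v)$. Then $\dd(Z-y)=\zeta\,\dd r+\dd B$ with $|\zeta|\le C(1+|Z-y|)$, so Gronwall's inequality gives $|\zeta|\le C(1+\sup_{[s,t]}|B-B(s)|)$. For small $\ell_0$ it follows that $\E[\exp(3\int_s^t|\zeta|^2\dd r)\mid\sF_s]\le C$.

Put $M=\int_s^t\zeta\cdot\dd B$ and $\langle M\rangle=\int_s^t|\zeta|^2\dd r$. By Girsanov's theorem, under $\dd\Q=e^{-M-\langle M\rangle/2}\dd\P$ the process $Z-y$ is a Brownian motion independent of $\sF_s$. By Cauchy--Schwarz,
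\[\E_\Q\big[(\dd\P/\dd\Q)^2\mid\sF_s\big]=\E\big[e^{M-\langle M\rangle}e^{3\langle M\rangle/2}\mid\sF_s\big]\le C.\]
Hence, for $Y\ge0$,
\begin{equation}\label{eq:transfer}
\E[Y\mid\sF_s]\le C\,\E_\Q[Y^2\mid\sF_s]^{1/2}.
\end{equation}
Take for $Y$ the square of the integral in \eqref{eq:shift}, and apply \eqref{eq:davie} under $\Q$, conditionally on $\sF_s$. This proves \eqref{eq:shift}.

\medskip\noindent\emph{Step 2: dyadic approximation.}
Divide $[s,t]$ into $2^n$ equal intervals, and let $r_n$ be the left endpoint of the one that contains $r$. We claim that
\[J_n:=\int_s^t\varphi(Z(r)+\Delta(r_n))\,\dd r\ \longrightarrow\ \int_s^t\varphi(Z(r)+\Delta(r))\,\dd r\qquad\text{in }L^2.\]
Fix $r>s$. The variable $Z(r)+\Delta(r_n)$ is the value at time $r$ of the process $Z(\cdot)+\Delta(\min\{\cdot,r_n\})$, whose drift differs from that of $Z$ by at most $C$. The change of measure in Step 1 applies to this process as well. So \eqref{eq:transfer} gives $\P(Z(r)+\Delta(r_n)\in E)\le C'\,\mathrm{Leb}(E)^{1/2}$ for Borel sets $E$, where $C'$ depends on $r-s$ but not on $n$. The same holds for $Z(r)+\Delta(r)$.

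By Lusin's theorem, $\varphi$ agrees with a continuous function outside a set of arbitrarily small Lebesgue measure. Hence $\varphi(Z(r)+\Delta(r_n))\to\varphi(Z(r)+\Delta(r))$ in probability. The claim follows by bounded convergence.

\medskip\noindent\emph{Step 3: an Osgood argument.}
Let $\delta(t)=\sup_v\sup_{s\le t}\|\Delta_v(s)\|_2$. This is continuous and nondecreasing, with $\delta(0)=0$. Suppose that $\delta(T)>0$. For large $k$, let $t_k$ be the first time at which $\delta=2^{-k}$, and put
\[m(\ell)=\sup\big\{\|\Delta_v(t)-\Delta_v(s)\|_2:\ v\in V,\ 0\le s\le t\le t_k,\ t-s\le\ell\big\}.\]
Let $t\le t_k$ and $t-s\le\ell\le\ell_0$. Applying \eqref{eq:shift} on $[s,t]$, and then on each dyadic interval, gives
\[\Big\|J_0-\int_s^t\varphi(Z(r))\,\dd r\Big\|_2\le C\sqrt\ell\,2^{-k},\qquad\|J_n-J_{n-1}\|_2\le C\sqrt\ell\,2^{n/2}m(2^{-n}\ell).\]
Sum over $n$ using Step 2, and then over $u$ with the weights $a_{vu}$, whose total is at most $1$. The term involving $\psi$ contributes at most $L\ell2^{-k}$. We obtain
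\[m(\ell)\le C\sqrt\ell\,\Big(2^{-k}+\sum_{n\ge1}2^{n/2}m(2^{-n}\ell)\Big).\]
We also have $m(\ell)\le C\ell$. So, for $2^{-j}\le\ell_0$, the numbers $q_j=2^{j/2}m(2^{-j})$ satisfy
\begin{equation}\label{eq:q}
q_j\le C2^{-k}+C2^{-j/2}\sum_{i>j}q_i,\qquad q_j\le C2^{-j/2}.
\end{equation}

Choose $j_0$ with $2^{-j_0}\le\ell_0$ and $C\sum_{j\ge j_0}2^{-j/2}\le\frac12$, and let $S=\sum_{j\ge j_0}q_j<\infty$. Use the first bound in \eqref{eq:q} for $j<2k$ and the second for $j\ge2k$. This gives $S\le Ck2^{-k}+S/2$, so $S\le Ck2^{-k}$. Substituting back into \eqref{eq:q},
\[m(2^{-j})\le C2^{-k}\big(2^{-j/2}+k2^{-j}\big)\qquad\text{for }j\ge j_0.\]
Thus $m(c/k)\le2^{-k-1}$ for some $c>0$ and all large $k$. Since $\delta(t_k)=2^{-k}$, this forces $t_k>c/k$ and $\delta(t_k-c/k)\ge2^{-k-1}$. So $t_{k+1}\le t_k-c/k$ for all large $k$, which is impossible because $\sum1/k=\infty$. Therefore $\delta(T)=0$, and $\theta=\theta'$ almost surely.

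\end{document}
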